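\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue,
 pdftitle={An elementary proof for the non-Ramsey heptagon}]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\begin{center}
{\Large An elementary proof for the non-Ramsey heptagon}\par
\medskip
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

{\small\emph{AI disclosure.} The argument and the text of this note are the
work of an AI model, Claude. The ideas taken from earlier papers are listed
after the proof.\par}

\begin{abstract}
We give a short proof that P\'alv\"olgyi's seven concyclic points do not form
a Ramsey set, using only a vector space basis and the parallelogram law.
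\end{abstract}

Call a finite set $P$ in a Euclidean space \emph{Ramsey} if, for each $k$,
there is an $n$ such that no $k$-colouring of $\R^n$ avoids monochromatic
congruent copies of $P$. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer
and Straus \cite{EGMRSS} showed that such a set must lie on a sphere.
P\'alv\"olgyi \cite{Palvolgyi} refuted the conjectured converse with the
following theorem, which we prove from scratch.

\begin{theorem}[P\'alv\"olgyi]\label{thm:main}
Let $r>2$ be transcendental, for instance $r=\pi$, and put
$y_j=\sqrt{j(2r-j)}$. Then
\[
 P=\{(0,0),\ (1,\pm y_1),\ (3,\pm y_3),\ (4,\pm y_4)\}
\]
is a seven-point subset of the circle $(x-r)^2+y^2=r^2$ that is not Ramsey.
Indeed, every $\R^n$ has a $12$-colouring with no monochromatic congruent
copy of $P$.
\end{theorem}

\begin{proof}
We have $(j-r)^2+y_j^2=r^2$, and $y_0=0$ while $y_1,y_3,y_4>0$, so $P$
consists of seven points of the circle. A congruent copy of $P$ in $\R^n$
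consists of points
\[
 p_j^\pm=t+ju\pm y_jv\qquad(j=0,1,3,4),
\]
where $t\in\R^n$ and $u,v$ are orthonormal; the origin is listed twice.
We shall define $F:\R^n\to\R$ so that, for every copy, the numbers
$f_j=F(p_j^+)+F(p_j^-)$ satisfy
\begin{equation}\label{eq:target}
 (2f_1+f_4)-(f_0+2f_3)=6.
\end{equation}
Given this, colour each $q\in\R^n$ by $\lfloor F(q)\rfloor\bmod 12$. Each
bracket in \eqref{eq:target} is a sum of six values of $F$. For a copy of
colour $c$, both brackets would lie in $6c+[0,6)+12\Z$, so they could not
differ by $6$.

To define $F$, observe that $y_4^2=8r-16=2(y_3-y_1)(y_3+y_1)$. Thus
$y_3-y_1$, $y_4$, $2(y_3+y_1)$ is a geometric progression of positive numbers,
say
\begin{equation}\label{eq:gp}
 y_3-y_1=h,\qquad y_4=sh,\qquad 2(y_3+y_1)=s^2h.
\end{equation}
Its ratio $s$ is transcendental: otherwise $y_3/y_1=(s^2+2)/(s^2-2)$ would be
algebraic, whereas $(y_3/y_1)^2=3-6/(2r-1)$.

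Fix a basis $(e_i)$ of $\R$ as a vector space over $\Q(s)$. Since $s$ is
transcendental, each real number is uniquely a finite sum
$x=\sum_i g_i(s)e_i$ with rational functions $g_i\in\Q(X)$. Put
$D(x)=\sum_i g_i'(s)e_i$, and let $D$ act on vectors coordinate by coordinate.
Then $D$ is additive, and for all $z\in\R^n$ the product rule gives
$D(sz)=z+sD(z)$ and $D(s^2z)=2sz+s^2D(z)$. Hence
\begin{equation}\label{eq:key}
 \|D(sz)\|^2-\langle D(z),D(s^2z)\rangle=\|z\|^2.
\end{equation}
We take $F(q)=3h^{-2}\|D(q)\|^2$.

By additivity of $D$ and the parallelogram law,
\[
 f_j=6h^{-2}\bigl(\|D(t)+jD(u)\|^2+\|D(y_jv)\|^2\bigr).
\]
The first term is a polynomial in $j$ of degree at most two. It cancels from
\eqref{eq:target}, because the triples $1,1,4$ and $0,3,3$ have the same sum
and the same sum of squares. For the second term, put $z=hv$. Factoring a
difference of squares and then using \eqref{eq:gp} and \eqref{eq:key}, we get
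\[
\begin{aligned}
 &\|D(y_4v)\|^2-2\bigl(\|D(y_3v)\|^2-\|D(y_1v)\|^2\bigr)\\
 &\qquad=\|D(y_4v)\|^2
   -\bigl\langle D\bigl((y_3-y_1)v\bigr),\,
                 D\bigl(2(y_3+y_1)v\bigr)\bigr\rangle\\
 &\qquad=\|D(sz)\|^2-\langle D(z),D(s^2z)\rangle=\|z\|^2=h^2.
\end{aligned}
\]
As $y_0=0$, the left side of \eqref{eq:target} equals $6h^{-2}\cdot h^2=6$.
\end{proof}

\paragraph{Author's note.}
The closest earlier work is \cite{Palvolgyi}, whose author credits its proofs
to ChatGPT. From it we take the configuration, the weights in
\eqref{eq:target}, and the idea of colouring by the squared norm of a formal
derivative. The rounding modulo $12$, which avoids the appeal to Rado's theorem
in its main proof, is from its appendix. Excluding a configuration by a
constant weighted sum goes back to \cite[Theorem~13 and Lemma~15]{EGMRSS}.
The rule $D(sx)-sD(x)=x$ is the classical commutation relation between
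differentiation and multiplication by the variable; see \cite{KissVincze} for
the use of differential operators to find additive solutions of inhomogeneous
functional equations.

What is new here is the progression \eqref{eq:gp} and the resulting reduction
of the theorem to the one-line identity \eqref{eq:key}. This removes three
parts of the original proof.
\begin{itemize}
\item That proof needs a derivation of the whole field $\R$, built from a
transcendence basis and then extended through an algebraic extension. We ask
only that $D$ be additive and satisfy the product rule for the single
multiplier $s$, so any basis over $\Q(s)$ will do. (Like a transcendence basis,
it is supplied by the axiom of choice.)
\item That proof checks five moment identities, two of them for matrices, and
uses them to cancel the terms of $\|D(t+Ap)\|^2$ for an isometric embedding
$A$. Here the parallelogram law separates $v$ from $t$ and $u$, and only a
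quadratic in $j$ has to cancel.
\item That proof differentiates the square roots $y_j$ and adds up three
rational functions of $r$ to find that the invariant is nonzero. Here no square
root is differentiated, and the invariant is visibly a squared length.
\end{itemize}
The argument also uses nothing about $u$. The same colouring therefore avoids
every set $\{t+ju\pm y_jv:j=0,1,3,4\}$ with $\|v\|=1$, including all sheared
and horizontally stretched images of $P$.

Finally, OpenAI \cite{OpenAI} has given a tensor criterion that characterizes
Ramsey sets, together with two more non-Ramsey subsets of a circle. One has nine
points and is treated by a determinant calculation. The other has twelve points
and is treated by derivation moments of the kind used in \cite{Palvolgyi}.
The proof above does not rely on that criterion.

\end{document}
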